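\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{athm}{Theorem}[section]
\newtheorem{alem}[athm]{Lemma}
\theoremstyle{definition}
\newtheorem{adefi}[athm]{Definition}
\newtheorem{arem}[athm]{Remark}

\newcommand{\sss}{\par\medskip\refstepcounter{athm}\noindent\textbf{\theathm.}\ }
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\xto}[1]{\xrightarrow{\;#1\;}}

\title[Global Factorization for Essentially Finite-Type Maps]
{A Short Proof of Global Factorization for Essentially Finite-Type Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nayak proved that a separated essentially finite-type map of noetherian
schemes is a localizing immersion followed by a separated map of finite
type. We give a short elementary proof, in which affine finite-type models
are shrunk and then glued, all at once, along the closures of their
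overlaps. The localizing immersion so obtained is affine, and the argument
also works over a quasi-separated base.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to S$ be a separated map of noetherian schemes. When $f$ is
of finite type, Nagata's theorem (\cite{Ng}, \cite{Con}) realizes $X$ as an
open subscheme of a proper $S$-scheme. Nayak \cite{Ny} extended this to maps
that are only essentially of finite type, with the open immersion replaced
by a localizing immersion (Definition~\ref{def:locimm}), and thereby
extended the pseudofunctor $(-)^!$ of Grothendieck duality to such maps.
His results rest on a global factorization theorem
\cite[Theorem~3.6]{Ny}: if $f$ is essentially of finite type, then $X$
admits a localizing immersion into a separated finite-type $S$-scheme.

Here we give a short proof of that theorem (Theorem~\ref{thm:main}).
Cover $X$ by finitely many affine open sets $U_i$, each a localization of an
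affine scheme $V_i$ of finite type over $S$, and let $Z_{ij}$ be the
schematic closure of $U_i\cap U_j$ in $V_i\times_S V_j$. Our one lemma
(\ref{lem:good}) says that after a suitable function is inverted on each
$V_i$, the projections from $Z_{ij}$ are open immersions. We then glue the
$V_i$ along the $Z_{ij}$. The cocycle condition holds because $U_i$ is
schematically dense in $V_i$, and the result is separated because $Z_{ij}$
is closed. The only tools are localization of rings, schematic images and
gluing of schemes.

The construction gives a little more than was asked: the localizing
immersion is affine, and the noetherian hypothesis can be dropped
(Remark~\ref{rem:general}). Nayak's compactification theorem
(Theorem~\ref{thm:compact}) follows, as in \cite{Ny}, by applying Nagata's
theorem, which it contains as a special case. We use Nagata's theorem
nowhere else.

The closest earlier work is Nayak's own proof, and three of our ingredients
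occur there: clearing denominators, taking a schematic image in a product,
and deleting a closed set that obstructs separatedness
\cite[Propositions 3.3, 3.4, 3.5]{Ny}. The second goes back to the join of
two models in the work of Zariski and Nagata. Nayak argues by induction on
the size of a cover, so his models are not affine, and he needs general
results on localizing immersions \cite[2.6, 2.8, 3.2]{Ny} in order to
compare them. At each step he finds a common open subscheme of two models,
and then makes the gluing separated by two further rounds of taking closures
and shrinking. Our contribution is a condition on \emph{pairs of affine}
models that is easy to arrange, survives shrinking, and by itself makes the
whole family glue to a separated scheme. It removes the induction, the
general results on localizing immersions, and the subsequent repair of the
gluing.

Another route is through noetherian approximation. Building on Thomason and
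Trobaugh \cite[Appendix~C]{TT}, Temkin \cite[Theorem~1.1.2]{Te} factors a
separated map of quasi-compact quasi-separated schemes as an affine map
followed by a separated finitely presented one; see also
\cite[Theorem~D]{Ry}. Theorem~\ref{thm:main}, affineness included, can be
deduced from this by a limit argument. But the construction of a global
model and the proof of its separatedness are then contained in the result
quoted. We use neither approximation nor limits of schemes, although
\ref{ssec:tube} below is an elementary case of the compactness arguments of
\cite[\S8.3]{EGA}, and plays a role like that of \cite[C.7]{TT}.

\section{Preliminaries on affine models}

We begin with the terminology of \cite[2.1, 2.7]{Ny}. An algebra is
essentially of finite type if it is a localization of a finitely generated
algebra.

\begin{adefi}\label{def:locimm}
A map of noetherian schemes is \emph{essentially of finite type}
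(resp.\ \emph{localizing}) if its target has a cover by affine open sets
$\Spec R$, the inverse image of each being a finite union of affine open
sets $\Spec B$ with $B$ essentially of finite type over $R$ (resp.\ a
localization of $R$). A \emph{localizing immersion} is a localizing map that
is injective on points.
\end{adefi}

From now on, $f\colon X\to S$ is a separated essentially finite-type map of
noetherian schemes. For $V=\Spec A$ and $a\in A$ we write $V_a=\Spec A_a$.

\sss\label{ssec:models}
A \emph{chart} is an affine open set $U=\Spec B$ of $X$, together with an
affine open set $\Spec R$ of $S$ containing $f(U)$, such that $B$ is
essentially of finite type over $R$. Finitely many charts cover $X$.

A \emph{model} of the chart $U$ is a scheme $V=\Spec A$, where $A\subset B$
is a finitely generated $R$-subalgebra such that
\[
B=T^{-1}A,\qquad T:=A\cap B^{\times}.
\]
Models exist: write $B$ as a localization of a finitely generated
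$R$-algebra and let $A$ be the image of that algebra in $B$. A model is of
finite type over $S$. The map $U\to V$ is a homeomorphism onto its image,
and for $W\subset V$ open we write $W\cap U$ for the inverse image of $W$,
an open subscheme of $X$. For $t\in T$, the scheme $V_t$ is again a model of
$U$. Replacing $V$ by such a $V_t$ is called \emph{shrinking}.

For a second chart $U'$ with model $V'$ we use the letters $R',A',B',T'$.

\sss\label{ssec:dense}
\emph{Let $W\subset V$ be open, let $g\colon W\to P$ be a map of schemes,
and let $Z\subset P$ be a closed subscheme. If the restriction of $g$ to
$W\cap U$ factors through $Z$, then so does $g$.}
Indeed, on any $V_a\subset W$ the ideal of $g^{-1}Z$ lies in the kernel of
$A_a\to B_a$, which is zero.

\sss\label{ssec:tube}
\emph{The map $U\times_S U'\to V\times_S V'$ is a homeomorphism onto its
image. A closed set $F\subset V\times_S V'$ that misses this image also
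misses $V_t\times_S V'_{t'}$ for some $t\in T$, $t'\in T'$.}
To see this, cover $V\times_S V'$ by finitely many affine open sets
$\Spec C$. Over each of them the map is given by
$C\to B\otimes_A C\otimes_{A'}B'$, which is the localization of $C$ at the
products $tt'$. This proves the first assertion. An ideal of $C$ defining
$F\cap\Spec C$ generates the unit ideal in that localization, so it contains
some $tt'$. Multiplying together the elements found for the finitely many
rings $C$ proves the second.

\section{The global factorization}

\sss\label{ssec:good}
The schematic image of a quasi-compact map $\delta\colon E\to P$ is the
closed subscheme of $P$ with ideal
$\ker(\mathcal O_P\to\delta_*\mathcal O_E)$. Its underlying set is the
closure of $\delta(E)$, and its formation commutes with restriction to open
subsets of $P$ \cite[Tag~01R8]{St}.

Given charts $U,U'$ with models $V,V'$, let $Z$ be the schematic image of
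the natural map
\[
\delta\colon U\cap U'\longrightarrow V\times_S V',
\]
and let $q\colon Z\to V$ be the first projection. Call the ordered pair
$(V,V')$ \emph{good} if
\[
q \text{ is an open immersion}\quad\text{and}\quad q(Z)\cap U=U\cap U'.
\]
Shrinking the models to $V_t$ and $V'_{t'}$ replaces $Z$ by its open
subscheme $Z\cap(V_t\times_S V'_{t'})$, which still contains the image of
$\delta$. Hence \emph{a good pair stays good under shrinking.}

\begin{alem}\label{lem:good}
Every pair of models $(V,V')$ can be shrunk to a good pair.
\end{alem}

\begin{proof}
Let $x\in U\cap U'$. As $U$ is a subspace of $V$, we can choose $a\in A$
such that $x\in V_a\cap U\subset U'$ and $V_a$ maps into
$\Spec R'\subset S$. Then $V_a\times_S V'=\Spec(A_a\otimes_{R'}A')$, and the
inverse image of this open set under $\delta$ is $\Spec B_a$. So
$q^{-1}V_a=\Spec C$, where $C$ is the image of $A_a\otimes_{R'}A'$ in $B_a$.
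Thus $C$ is a finitely generated $A_a$-algebra with
\[
A_a\subset C\subset B_a=T^{-1}A_a.
\]
If $s\in T$ is a common denominator for its generators, then $C_s=A_{as}$.
That is, $q$ is an isomorphism over $V_{as}$. Since $s$ is a unit in $B$, we
have $V_{as}\cap U=V_a\cap U$. Taking the union of the sets $V_{as}$ as $x$
varies, we obtain an open set $W\subset V$ such that
\[
q^{-1}W\to W \text{ is an isomorphism}\quad\text{and}\quad
W\cap U=U\cap U'.
\]

Because $f$ is separated, the image of $\delta$ is closed in the subspace
$U\times_S U'$ of $V\times_S V'$. Its closure $Z$ therefore meets that
subspace only in the image of $\delta$, which lies in $q^{-1}W$. So the
closed set $Z\setminus q^{-1}W$ misses $U\times_S U'$, and by
\ref{ssec:tube} it misses some $V_t\times_S V'_{t'}$. Now
$Z\cap(V_t\times_S V'_{t'})$ is an open subscheme of $q^{-1}W$ containing
the image of $\delta$. Hence $(V_t,V'_{t'})$ is good.
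\end{proof}

\begin{athm}\label{thm:main}
Every separated essentially finite-type map $f\colon X\to S$ of noetherian
schemes is a composite $X\xto{k}Y\xto{p}S$ of a localizing immersion $k$ and
a separated finite-type map $p$.

More precisely, given charts $U_1,\dots,U_n$ covering $X$, one can choose
$Y$ with an open cover by models $V_i$ of the $U_i$ such that
$k^{-1}V_i=U_i$ and $k$ restricts to the natural map $k_i\colon U_i\to V_i$.
In particular, $k$ is affine.
\end{athm}

\begin{proof}
Choose a model $V_i$ of each $U_i$. Apply Lemma~\ref{lem:good} to every
ordered pair $(V_i,V_j)$, and shrink each $V_i$ by the product of the
finitely many elements that the lemma supplies for it. By \ref{ssec:good},
all the pairs are now good.

Let $Z_{ij}\subset V_i\times_S V_j$ be the schematic image of $U_i\cap U_j$,
and let $V_{ij}\subset V_i$ be its image under the first projection. Then
$V_{ij}$ is open and
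\begin{equation}\label{eq:trace}
V_{ij}\cap U_i=U_i\cap U_j. \tag{$*$}
\end{equation}
Exchanging the factors carries $Z_{ij}$ to $Z_{ji}$. Hence $Z_{ij}$ is the
graph of an $S$-isomorphism $\phi_{ij}\colon V_{ij}\to V_{ji}$ with inverse
$\phi_{ji}$, and $\phi_{ij}k_i=k_j$ on $U_i\cap U_j$.

We check that these are gluing data. By \ref{ssec:dense} the diagonal of
$V_i$ factors through $Z_{ii}$, so $V_{ii}=V_i$ and $\phi_{ii}$ is the
identity. Given $i,j,l$, put $W=\phi_{ij}^{-1}(V_{ji}\cap V_{jl})$ and
consider
\[
g=(\text{inclusion},\ \phi_{jl}\phi_{ij})\colon
W\longrightarrow V_i\times_S V_l.
\]
By \eqref{eq:trace} we have $W\cap U_i=U_i\cap U_j\cap U_l$. There $g$
restricts to $(k_i,k_l)$, which factors through $Z_{il}$. By
\ref{ssec:dense}, $g$ factors through $Z_{il}$. This says that
$W\subset V_{ij}\cap V_{il}$ and that $\phi_{jl}\phi_{ij}=\phi_{il}$ on $W$.
The same inclusion with $i$ and $j$ exchanged gives $W=V_{ij}\cap V_{il}$.

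So the $V_i$ glue along the $\phi_{ij}$ to a finite-type $S$-scheme $Y$
\cite[Tag~01JA]{St}. It is separated over $S$, because over
$V_i\times_S V_j$ its diagonal is the closed immersion of $Z_{ij}$. The
$k_i$ glue to an $S$-map $k\colon X\to Y$. By \eqref{eq:trace},
$k^{-1}V_j\cap U_i=U_i\cap U_j$ for all $i$, so $k^{-1}V_j=U_j$. Thus over
each $V_j$ the map $k$ is the localization map $k_j$, and therefore $k$ is
affine, localizing and injective.
\end{proof}

\begin{arem}\label{rem:general}
The same proof gives $Y$, $k$ and the $V_i$ whenever $S$ is quasi-separated,
$f$ is separated, and $X$ is a finite union of charts. Indeed, apart from
providing a finite cover, the noetherian hypothesis served only to make
$V\to S$, $V\times_S V'$ and $\delta$ quasi-compact. The first two are
quasi-compact when $S$ is quasi-separated. The map $\delta$ is affine, being
a closed immersion followed by the map of \ref{ssec:tube}.
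\end{arem}

\section{Application to compactification}

Nagata's theorem states that a separated finite-type map of noetherian
schemes is an open immersion followed by a proper map (\cite{Ng},
\cite[Theorem~4.1]{Con}). Together with Theorem~\ref{thm:main} it yields
\cite[Theorem~4.1]{Ny}.

\begin{athm}\label{thm:compact}
Every separated essentially finite-type map $f\colon X\to S$ of noetherian
schemes is a localizing immersion followed by a proper map.
\end{athm}

\begin{proof}
Take $k\colon X\to Y$, $U_i=\Spec B_i$ and $V_i=\Spec A_i$ as in
Theorem~\ref{thm:main}, and embed $Y$ as an open subscheme of a proper
$S$-scheme $\overline Y$. The map $X\to\overline Y$ is injective. To see
that it is localizing, let $\Spec D\subset\overline Y$ be affine open. Each
$V_i\cap\Spec D$ is a finite union of open sets $\Spec D_d=\Spec (A_i)_a$
that are principal in both $\Spec D$ and $V_i$. The inverse image of such a
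set in $X$ is $\Spec (B_i)_a$, and $(B_i)_a$ is a localization of $D_d$,
hence of $D$.
\end{proof}

\end{document}
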